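\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,framed}

\newcommand{\dint}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title{An elementary proof of exactness\\ for the Herrmann--Zucca first-passage sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrmann and Zucca showed that the first-passage time of a one-dimensional diffusion can be sampled exactly by a rejection method based on the three-dimensional Bessel bridge. Their proof rests on Girsanov's theorem and on Williams' time reversal. We prove their theorem, under the same hypotheses, with neither of these tools. A Gaussian computation gives an integral equation for the acceptance probability, and one application of It\^o's formula then identifies the law of the output. The same computation yields, in a few lines, a sharper form of their cost bounds for both implementations of the algorithm.
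\end{abstract}

\section*{Introduction}

The firing time of a neuron, the default of a firm and the failure of an instrument are commonly modelled by the time at which a diffusion reaches a threshold. The law of this time is seldom explicit, so it is useful to sample it without discretization error.

The mathematical problem is the following. Let $B$ be a standard Brownian motion, let $x<L$, and consider
\[
\dint X_t=b(X_t)\,\dint t+\dint B_t,\quad X_0=x,\qquad
\tau_L:=\inf\{t\ge 0:\ X_t=L\}.
\]
One looks for an algorithm whose output $Y$ has the law of $\tau_L$.

Beskos and Roberts \cite{BR} introduced exact rejection sampling of diffusion paths, and a convenient acceptance test using a Poisson process was given in \cite{BPR}. Ichiba and Kardaras \cite{IK} expressed the density of $\tau_L$ through a three-dimensional Bessel bridge. Herrmann and Zucca \cite{HZ} combined these ideas into a sampler for $\tau_L$. Their main result, \cite[Theorem 1.3]{HZ}, is that this sampler is exact. The method was later extended to jump diffusions \cite{HM} and to moving thresholds \cite{KDB}.

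All the proofs of exactness that we know go through the law of the whole path. In \cite{IK,HZ}, Girsanov's theorem is applied up to the unbounded time $\tau_L$, which requires a separate argument on explosion. The resulting Brownian path is conditioned on its hitting time and read backwards. Williams' theorem \cite{W} is then quoted to recognize a Bessel bridge. The later works \cite{HM,KDB} also rely on Girsanov's theorem and the Bessel bridge.

The theorem only concerns the law of $\tau_L$, and this can be checked directly. We compute the Laplace transform of the output as a function of the distance to the threshold, and see that it solves the right differential equation. There is no change of drift, no time reversal and no conditioning on a hitting time. Stochastic calculus enters once, through It\^o's formula for a bounded function. The argument adapts two classical ideas.
\begin{itemize}
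\item The first is the last-exit calculus of Chung \cite{C}, Getoor \cite{G} and Pitman and Yor \cite{PY}. It interprets the proposal of the sampler as a Bessel process run until its last visit to a level. Formula \eqref{eq:occ} below is an identity of this type. We prove it from the Gaussian kernel and use none of that theory.
\item The second is Kac's method \cite{K}, which turns an exponential functional into an integral equation and then into a Sturm--Liouville equation. See \cite{JPY} for its links with path decompositions. The description of hitting times by such equations is also classical \cite{IM}.
\end{itemize}
What we add is the observation that these ideas give a short self-contained proof of exactness, and that the same formula controls the cost.

Section \ref{sec:1} proves the exactness theorem. Section \ref{sec:2}, which is not needed for it, recovers the two efficiency theorems \cite[Theorems 2.6 and 2.7]{HZ}. Statements of \cite{HZ} are numbered as in the arXiv version of May 2017. None of them is used in our proofs.

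\section{Rejection sampling of the first-passage time}\label{sec:1}

Let $\beta$ be a primitive of $b$ and set $\gamma:=(b^2+b')/2$. The hypotheses are those of \cite{HZ}.

\begin{assumption}\label{a1}
The drift $b$ is of class $\mathcal{C}^1$ on $]-\infty,L]$.
\end{assumption}

\begin{assumption}\label{a2}
We have $\gamma\ge0$ on $]-\infty,L]$, and $\tau_L<\infty$ almost surely.
\end{assumption}

We measure positions by their distance $r\ge 0$ to the threshold, and put
\[
Z_t:=L-X_t,\qquad V(r):=\gamma(L-r),\qquad h(r):=e^{\beta(L-r)-\beta(L)}.
\]
Since $h'(r)=-b(L-r)h(r)$, we have
\begin{equation}\label{eq:h}
h(0)=1,\qquad h''=2Vh,\qquad
\dint Z_t=\frac{h'}{h}(Z_t)\,\dint t-\dint B_t\quad (t\le\tau_L).
\end{equation}

\subsection{An integral equation for the Bessel bridge}

Let $W$ be a Brownian motion in $\mathbb{R}^3$ started at $0$, and let $R=|W|$. For $z\in\mathbb{R}^3$ and $a>0$, write
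\[
g_t(z):=\frac{e^{-|z|^2/2t}}{(2\pi t)^{3/2}},\qquad
f_a(t):=\frac{a\,e^{-a^2/2t}}{\sqrt{2\pi t^3}}.
\]
Thus $f_a$ is the density of $a^2/G^2$, where $G$ is standard Gaussian. We need three elementary facts.
\begin{enumerate}
\item[(i)] For $z\ne0$ we have $f_{|z|}(t)=2\pi|z|\,g_t(z)$. Hence $\int_0^\infty 2\pi g_t(z)\,\dint t=1/|z|$, and $R_s$ has density $r\mapsto 2rf_r(s)$.
\item[(ii)] Observed up to a time $s<t$, the Brownian bridge from $0$ to $z$ of length $t$ has density $g_{t-s}(z-W_s)/g_t(z)$ with respect to the law of $W$. By rotation invariance, the law of its modulus depends on $z$ only through $a=|z|$. This is the \emph{Bessel bridge} from $0$ to $a$, that is, the law of $(R_s)_{s\le t}$ given $R_t=a$.
\item[(iii)] (Newton) The mean of $1/|z-w|$ over the sphere $|z|=a$ is
\[
\frac12\int_{-1}^1\frac{\dint c}{\sqrt{a^2+|w|^2-2a|w|c}}=\frac{1}{\max(a,|w|)}.
\]
\end{enumerate}
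Under $\E_a$, the time $T$ has density $f_a$ and, given $T$, the path $(R_s)_{s\le T}$ is a Bessel bridge from $0$ to $a$.

\begin{lem}\label{lem}
Let $q\ge0$ be continuous on $[0,\infty[$. Set $A_s:=\int_0^s q(R_u)\,\dint u$, $v(a):=\E_a[e^{-A_T}]$ and $v(0):=1$. For every $a>0$ and every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:occ}
\E_a\Big[\int_0^T\varphi(R_s)\,e^{-A_s}\,\dint s\Big]
=2\int_0^\infty\min(a,r)\,\varphi(r)\,v(r)\,\dint r.
\end{equation}
In particular,
\begin{equation}\label{eq:int}
1-v(a)=2\int_0^\infty\min(a,r)\,q(r)\,v(r)\,\dint r,
\end{equation}
and $v$ is a $\mathcal{C}^2$ solution of $v''=2qv$ on $[0,\infty[$.
\end{lem}

\begin{proof}
All integrands are non-negative, so we may exchange integrals freely. Put $F_s=\varphi(R_s)e^{-A_s}$ and let $|z|=a$. By (ii) and (i),
\[
\E_a[F_s1_{\{s<T\}}]
=\int_s^\infty \frac{f_a(t)}{g_t(z)}\,\E\big[F_s\,g_{t-s}(z-W_s)\big]\,\dint t
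=\E\Big[\frac{a\,F_s}{|z-W_s|}\Big].
\]
Average over $z$ by (iii), and then condition on $R_s$, whose density is given by (i):
\[
\E_a[F_s1_{\{s<T\}}]=\E\Big[\frac{a\,F_s}{\max(a,R_s)}\Big]
=2\int_0^\infty\min(a,r)\,\varphi(r)\,f_r(s)\,\E[e^{-A_s}\,|\,R_s=r]\,\dint r.
\]
Integrating over $s$ gives \eqref{eq:occ}, by the definition of $v(r)$.

For $\varphi=q$ we have $\int_0^TF_s\,\dint s=1-e^{-A_T}$, which gives \eqref{eq:int}. The locally bounded function $qv$ is therefore integrable, and \eqref{eq:int} reads
\[
v(a)=1-2\int_0^a\!\int_s^\infty q(r)v(r)\,\dint r\,\dint s.
\]
This shows first that $v$ is continuous, and then that it is $\mathcal{C}^2$ with $v''=2qv$.
\end{proof}

The weight used by the sampler is
\[
\eta(t):=\E\Big[\exp\Big(-\int_0^tV(R_s)\,\dint s\Big)\,\Big|\,R_t=L-x\Big].
\]

\begin{prop}\label{prop}
Under Assumptions \ref{a1} and \ref{a2}, for every $\lambda\ge0$,
\begin{equation}\label{eq:lap}
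\int_0^\infty e^{-\lambda t}\,\eta(t)\,f_{L-x}(t)\,\dint t=h(L-x)\,\E[e^{-\lambda\tau_L}].
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem} with $q=V+\lambda$. The left side of \eqref{eq:lap} is then $v(L-x)$. The equations $v''=2(V+\lambda)v$ and $h''=2Vh$ show that $u:=v/h$ satisfies
\begin{equation}\label{eq:u}
\frac12\,u''+\frac{h'}{h}\,u'=\lambda u,\qquad u(0)=1.
\end{equation}

We claim that $u\le1$. The function $w=v-h$ satisfies $w(0)=0$, $w\le1$ and $w''=2Vw+2\lambda v$, so it is convex wherever it is positive. Suppose that $\{w>0\}$ has a connected component $]r_0,r_1[$. Then $w(r_0)=0$, so $w(r)/(r-r_0)$ is positive and non-decreasing on this interval. Hence $r_1=\infty$ and $w$ is unbounded above, a contradiction.

Let $\sigma_n$ be the minimum of $\tau_L$, $n$ and $\inf\{t: Z_t\ge n\}$. By \eqref{eq:h}, \eqref{eq:u} and It\^o's formula,
\[
u(L-x)=\E\big[e^{-\lambda\sigma_n}u(Z_{\sigma_n})\big].
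\]
Almost surely $\tau_L<\infty$, so $\sigma_n=\tau_L$ for $n$ large. As $0\le u\le1$, dominated convergence gives $u(L-x)=\E[e^{-\lambda\tau_L}]$, which is \eqref{eq:lap}.
\end{proof}

\subsection{The algorithm and its exactness}

Fix a probability density $f_T$ on $]0,\infty[$. The sampler of \cite{HZ} repeats the following steps independently until it stops.

\begin{framed}
\noindent{\sc Algorithm (A0).}\\[3pt]
{\bf Step 1.} Draw $T$ with density $f_T$.\\[3pt]
{\bf Step 2.} Draw a Bessel bridge $R$ from $0$ to $L-x$ on $[0,T]$.\\[3pt]
{\bf Step 3.} Independently of $R$, draw a Poisson process of unit intensity on $[0,T]\times\mathbb{R}_+$.\\[3pt]
{\bf Step 4.} If none of its points $(t,y)$ satisfies $y\le V(R_t)$, stop and return $Y=T$. Otherwise start again.
\end{framed}

Let $\mathcal{I}$ be the number of iterations, and set $\Xi:=\int_0^\infty\eta(t)f_T(t)\,\dint t$. If $\gamma$ is non-negative and continuous, then $\eta>0$ and so $\Xi>0$.

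\begin{thm}[{\cite[Theorem 1.3]{HZ}}]\label{thm:main}
If $\gamma\ge0$ and $\Xi>0$, then $\E[\mathcal{I}]=1/\Xi$ and $Y$ has density $\eta f_T/\Xi$. If Assumptions \ref{a1} and \ref{a2} hold and $T$ is distributed as $(L-x)^2/G^2$, then $Y$ has the law of $\tau_L$, and $\Xi=e^{\beta(x)-\beta(L)}$.
\end{thm}

\begin{proof}
The first assertion is the usual rejection argument. Given $(T,R)$, the region tested in Step 4 has area $\int_0^TV(R_s)\,\dint s$. Given $T$ alone, it is therefore empty with probability $\eta(T)$. Hence
\[
\mathbb{P}(\mathcal{I}=k,\ Y\in\dint t)=(1-\Xi)^{k-1}\,\eta(t)f_T(t)\,\dint t,
\]
and the assertion follows.

Now let $f_T=f_{L-x}$. Formula \eqref{eq:lap} with $\lambda=0$ gives $\Xi=h(L-x)=e^{\beta(x)-\beta(L)}$. Dividing \eqref{eq:lap} by $\Xi$, we get $\E[e^{-\lambda Y}]=\E[e^{-\lambda\tau_L}]$ for all $\lambda\ge0$. The two laws are therefore equal.
\end{proof}

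No upper bound on $\gamma$ has been used. One is needed only to run the algorithm in practice.

\begin{assumption}\label{a3}
For some constant $\kappa>0$, we have $\gamma\le\kappa$ on $]-\infty,L]$.
\end{assumption}

In that case only the finitely many Poisson points in $[0,T]\times[0,\kappa]$ matter. Algorithm (A1) of \cite{HZ} inspects them by increasing time $t$, and Algorithm (A2) by increasing height $y$. Both sample $R$ only at the inspected times, as the modulus of a Brownian bridge. Both reject at the first point with $y\le V(R_t)$. The acceptance event is that of (A0), so Theorem \ref{thm:main} applies to them. This is \cite[Proposition 1.4]{HZ}.

\section{Cost of the algorithms}\label{sec:2}

Let $\mathcal{N}_k$ be the number of points drawn in the $k$th iteration. It includes the last point, which either causes a rejection or falls outside the rectangle. As in \cite{HZ}, the total cost is $\mathcal{N}_\Sigma:=\mathcal{I}+\mathcal{N}_1+\dots+\mathcal{N}_{\mathcal{I}}$. The event $\{\mathcal{I}\ge k\}$ is independent of $\mathcal{N}_k$, so
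\begin{equation}\label{eq:wald}
\E[\mathcal{N}_\Sigma]=(1+\E[\mathcal{N}_1])\,\E[\mathcal{I}]=(1+\E[\mathcal{N}_1])/\Xi.
\end{equation}
Throughout this section, $a=L-x$.

\subsection{A common bound for Algorithms (A1) and (A2)}

We use Mecke's formula \cite[Chapter 4]{LP}: if $N$ is a Poisson process of unit intensity and $F\ge0$ is measurable, then $\E\sum_{p\in N}F(p,N\setminus\{p\})=\int\E[F(p,N)]\,\dint p$.

\begin{thm}\label{thm:cost}
Let Assumptions \ref{a1}--\ref{a3} hold and let $f_T=f_a$. Suppose that, for some $C>0$ and $\rho\le1$,
\begin{equation}\label{eq:cond}
\inf_{y\le z\le L}\gamma(z)\ge C|y|^{-\rho}\quad\mbox{for all } y\le-1.
\end{equation}
Set $K:=(1+|x|+a)^\rho/C$. Then, for both (A1) and (A2),
\[
\E[\mathcal{N}_1]\le1+\kappa K,\qquad
\E[\mathcal{N}_\Sigma]\le(2+\kappa K)\,e^{\beta(L)-\beta(x)}.
\]
\end{thm}

\begin{proof}
Letting $y\to-\infty$ in \eqref{eq:cond} shows that $\rho\ge0$. Taking $y=-(1+|x|+r)$ gives $V(r)\ge C(1+|x|+r)^{-\rho}$. The function $(1+|x|+r)^\rho$ is non-decreasing in $r$, and its quotient by $r$ is non-increasing. Hence
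\begin{equation}\label{eq:K}
\min(a,r)\le K\,r\,V(r)\quad\mbox{for all } r>0.
\end{equation}

There are $\mathcal{N}_1-1$ points of the rectangle which are inspected and cause no rejection. If $(t,y)$ is one of them, then $V(R_t)<y$. Moreover the region
\[
\{(s,y'):\ s<t,\ y'<\min(y,V(R_s))\}
\]
is empty, because a point in it would have caused an earlier rejection, in either order of inspection. With the notation of Lemma \ref{lem} for $q=\min(y,V)$, this region has area $A_t$. Mecke's formula, applied given $(T,R)$, yields
\[
\E[\mathcal{N}_1]-1\le\int_0^\kappa\E_a\Big[\int_0^T1_{\{V(R_t)<y\}}\,e^{-A_t}\,\dint t\Big]\,\dint y.
\]
Fix $y$. We have $V=q$ on $\{V<y\}$, so by \eqref{eq:occ} and \eqref{eq:K} the inner expectation is at most $2K\int_0^\infty r\,q(r)v(r)\,\dint r$. This is at most $K$, as we see by letting $a\to\infty$ in \eqref{eq:int}. The first bound follows, and \eqref{eq:wald} gives the second.
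\end{proof}

Theorems 2.6(1) and 2.7 of \cite{HZ} assume \eqref{eq:cond} with $\rho<1$ and give the bound
\[
\E[\mathcal{N}_\Sigma]\le 2\Big(M_1+\kappa M_2\big(x^2+a^{(1+\rho)/2}\big)\Big)\,e^{\beta(L)-\beta(x)}.
\]
Since $(1+|x|+a)^\rho\le 3+x^2+a^{(1+\rho)/2}$, Theorem \ref{thm:cost} implies both, with $M_1=1+3\kappa/C$ and $M_2=1/C$. It also covers the case $\rho=1$.

\subsection{The shifted algorithm}

For completeness we include the remaining statement, \cite[Theorem 2.6(2)]{HZ}. The argument is essentially the original one. Suppose that $\gamma\ge\gamma_0>0$. The shifted algorithm replaces $\gamma$ by $\gamma-\gamma_0$ and draws $T$ from the inverse Gaussian density $e^{a\sqrt{2\gamma_0}-\gamma_0t}f_a(t)$, whose mean is $a/\sqrt{2\gamma_0}$.

\begin{prop}
Under Assumptions \ref{a1}--\ref{a3}, the output of the shifted algorithm has the law of $\tau_L$, and
\[
\E[\mathcal{N}_\Sigma]\le\Big(2+\frac{\kappa a}{\sqrt{2\gamma_0}}\Big)\,e^{\beta(L)-\beta(x)-a\sqrt{2\gamma_0}}.
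\]
\end{prop}

\begin{proof}
The shift multiplies $\eta(t)$ by $e^{\gamma_0t}$, so it multiplies the product $\eta f_T$ by the constant $e^{a\sqrt{2\gamma_0}}$. By Theorem \ref{thm:main}, the law of $Y$ is unchanged and $\Xi$ is multiplied by the same constant. The rectangle contains on average at most $\kappa\E[T]$ points, so $\E[\mathcal{N}_1]\le1+\kappa a/\sqrt{2\gamma_0}$. We conclude by \eqref{eq:wald}.
\end{proof}

\end{document}
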